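\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Jst}{J_{\mathrm{st}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}

\title[The subcritical case of Yau's problem]
{Complex Structures off a Cantor Set:\\
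The Subcritical Case of Yau's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for each \(p<2n\), every almost complex structure on a
closed \(2n\)-manifold is a limit in measure of uniformly bounded almost
complex structures of class \(W^{1,p}\) with vanishing Nijenhuis tensor.
These are smooth complex structures outside Cantor sets of arbitrarily
small dimension. For \(p>2n\), the existence of such a structure is
equivalent to the existence of a complex structure.
\end{abstract}

\maketitle

\section{Introduction}

Yau \cite[Problem~52]{Yau} asked whether every closed almost complex
manifold of real dimension at least six admits a complex structure.
In dimension four this is false \cite{VdV}. Several classical test cases
have recently been settled: \(S^6\) \cite{AC,Engel,Viaclovsky}, and, from
Calabi's question \cite{Calabi}, the products \(S^2\times S^4\)
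\cite{GFL,LLZ} and \(\T^2\times S^4\). The last is due to
Gao--Tang--Yan \cite{GTY}, who went on to treat many products with
\(S^4\) \cite{GTY2}. These constructions start from a special geometry,
such as a torus fibration, and identify the manifold afterwards. Our aim
is an existence theorem that starts from an arbitrary closed almost
complex manifold.

On open manifolds, every almost complex structure is homotopic to an
integrable one. This was proved by Gromov, Landweber and Adachi in
dimensions at most six, and in all dimensions in a recent preprint of
Qian--Tang \cite{QT}, where the earlier references can be found.
On a closed manifold, the Nijenhuis tensor can therefore be confined to
one ball. In another direction, Evans \cite{Evans} made the Nijenhuis
tensor arbitrarily small in \(L^2\) on rational symplectic manifolds, and
Fernandez--Shin--Wilson \cite{FSW} made it arbitrarily small in \(C^0\)
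on several explicit manifolds.

We solve the integrability equation exactly, in a Sobolev class. In
coordinates, the Nijenhuis tensor is
\begin{equation}\label{eq:N}
 (N_J)_{ij}^k=J_i^l\partial_lJ_j^k-J_j^l\partial_lJ_i^k
 -J_l^k(\partial_iJ_j^l-\partial_jJ_i^l).
\end{equation}
It is an \(L^1\) tensor whenever \(J\in L^\infty\cap W^{1,1}\). By a
\emph{weak complex structure} on a closed manifold \(M\) we mean an
endomorphism \(J\) of \(TM\) of this class with \(J^2=-\Id\) and
\(N_J=0\) almost everywhere. The \(L^\infty\) condition says that the
Cauchy--Riemann operator is uniformly elliptic, and it is the source of
the difficulty. Without it, one could stretch an integrable collar of the
remaining ball radially over the punctured ball. The result is a Sobolev
solution whose norm blows up at the centre.

We write \(H^{s,p}\) for the Bessel potential spaces, so that
\(H^{1,p}=W^{1,p}\). Norms and volumes on \(M\) refer to a fixed
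Riemannian metric.

\begin{theorem}\label{thm:main}
Let \((M,J_0)\) be a closed connected almost complex manifold of real
dimension \(2n\ge4\), and let \(0<\delta<1\). There is a constant \(C\)
such that, for every \(\eta>0\), there exists a weak complex structure
\(J\) on \(M\) with \(|J|\le C\) and the following properties.
\begin{enumerate}
\item \(J\) is a smooth integrable structure outside a Cantor set \(K\)
of Hausdorff dimension at most \(\delta\), and
\(\dist(\cdot,K)^j|\nabla^jJ|\) is bounded for every \(j\).
\item There are smooth almost complex structures \(J^{(k)}\), homotopic
to \(J_0\) and satisfying \(|J^{(k)}|\le C\), which converge to \(J\)
pointwise off \(K\), and in \(H^{s,p}\) whenever \(s\ge0\),
\(1<p<\infty\) and \(sp<2n-\delta\).
\item \(|J-J_0|<\eta\) outside a set of volume less than \(\eta\).
\end{enumerate}
\end{theorem}

The theorem applies, for example, to \(\T^2\times S^{2k}\) for every
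\(k\ge1\), and to all closed parallelizable manifolds of even dimension
at least four. It does not solve Yau's problem, since \(J\) is not smooth
along \(K\). The next proposition locates the remaining gap. Its first
part follows from a theorem of Hill--Taylor \cite{HT}.

\begin{proposition}\label{prop:sharp}
Let \((M,J_0)\) be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If \(M\) has a weak complex structure of class \(W^{1,p}\) with
\(p>2n\), then \(M\) admits a complex structure.
\item Let \(n=2\). Suppose that the complement of a finite set in \(M\)
has a complex structure which induces the orientation of \(J_0\) and is
invariant, in a smooth chart centred at each puncture, under a homothety
\(x\mapsto\lambda x\) with \(0<\lambda<1\). Then \(M\) is homeomorphic
to a complex surface.
\end{enumerate}
Both conclusions fail for the almost complex manifold
\(\#^3\mathbb{CP}^2\).
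\end{proposition}

Thus, in dimension four, the threshold \(2n\) is optimal and the Cantor
set cannot be replaced by finitely many self-similar singular points.
In higher dimensions, crossing the threshold is equivalent to Yau's
problem. We do not treat the endpoint \(p=2n\).

The proof of Theorem~\ref{thm:main} rests on two constructions. The first
concerns the ball in which integrability fails. We extend the complex
structure inwards along a collar whose inner boundary carries the same
germ as its outer boundary. This creates many new non-integrable balls,
but they can be taken from a finite list depending only on \(n\).
Applying the construction to the members of the list gives a substitution
rule on finitely many models, and its iteration converges. The second
construction joins two constant complex structures across an arbitrarily
thin layer, with a bound independent of the thickness. It gives the
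approximation in measure.

The folds in the collar are of the kind used in the wrinkling theory of
Eliashberg--Mishachev \cite{EM}. The idea of reducing to a universal
finite list of holes is taken from Borman--Eliashberg--Murphy \cite{BEM},
and the insertion of a piece into itself is modelled on Hirsch's
foliation \cite{HirschFol}. The second construction uses an immersed
punctured torus, as in Kirby's torus trick \cite{Kirby}.

The threshold can also be expressed in terms of smooth structures alone.

\begin{corollary}\label{cor:threshold}
Let \(M\) be as in Theorem~\ref{thm:main} and \(1<p<\infty\). Consider
sequences of smooth almost complex structures on \(M\) which are bounded
in \(L^\infty\cap W^{1,p}\) and whose Nijenhuis tensors tend to zero in
\(L^p\). If \(p<2n\), such a sequence exists in every homotopy class.
If \(p>2n\), such a sequence exists if and only if \(M\) admits a complex
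structure.
\end{corollary}

Section~\ref{sec:cells} introduces the models and proves a finiteness
lemma. The substitution rule is constructed in
Section~\ref{sec:reproduction} and iterated in
Section~\ref{sec:iteration}. Section~\ref{sec:layers} constructs the thin
layers, and Section~\ref{sec:global} assembles the proof of
Theorem~\ref{thm:main}. Proposition~\ref{prop:sharp} and
Corollary~\ref{cor:threshold} are proved in Section~\ref{sec:sharp}.

\section{Cells and finite families of models}\label{sec:cells}

Here we set up the language for structures that are integrable outside
finitely many balls. We then show that a bounded family of such balls can
be replaced by a finite one.

Put \(m=2n\). Let \(B\) be the closed unit ball of \(\R^m=\C^n\), and let
\(\Jst\) be the standard complex structure. Matrices are measured in the
operator norm. For \(F\in\GL^+(m,\R)\), set
\[
 J_F=F^{-1}\Jst F.
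\]
A homotopy \emph{relative to the boundary} is a homotopy of smooth almost
complex structures that is constant near the boundary. A \emph{homothety}
is a map \(x\mapsto x_0+\lambda x\) with \(\lambda>0\). Transport by a
homothety does not change the matrices of an almost complex structure.

\subsection{Cells and holes}
A \emph{cell} is a smooth almost complex structure on a neighbourhood of
\(B\) which induces the standard orientation and is integrable near
\(\partial B\).

Let \(\cH\) be a set of cells. A smooth almost complex structure \(J\) on
a compact \(m\)-manifold \(V\) is \emph{integrable modulo} \(\cH\) if
there are finitely many embeddings \(e_i:B\to\Int V\) with disjoint
images such that \(N_J=0\) outside these images and each \(e_i^*J\)
agrees on \(B\) with a member of \(\cH\). We call \(e_i\) a \emph{hole},
and that member its \emph{type}. If \(I'\) is homotopic on \(B\) to a
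cell \(I\) relative to the boundary, then \(I'\) can be substituted into
any hole of type \(I\). The result is smooth and homotopic to \(J\).

\begin{theorem}[{\cite[Theorem~A]{QT}}]\label{thm:QT}
On a manifold without boundary and without compact components, every
almost complex structure is homotopic to an integrable one.
\end{theorem}

\begin{lemma}\label{lem:one}
Let \((M,J_0)\) be closed and connected. Then \(J_0\) is homotopic to a
structure that is integrable modulo a single cell, with one hole.
\end{lemma}

\begin{proof}
Choose an orientation-preserving embedding \(e\) of a neighbourhood of
\(B\) into \(M\). By Theorem~\ref{thm:QT}, there is a smooth homotopy
\(J_\tau\) on \(M\setminus\{e(0)\}\) from \(J_0\) to an integrable
structure \(J_1\). Let \(\chi:M\to[0,1]\) be smooth, zero near \(e(0)\)
and one outside \(e(\frac12B)\). Then \(x\mapsto J_{\chi(x)}(x)\) extends
smoothly to \(M\), and is homotopic to \(J_0\) through
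\(x\mapsto J_{\tau\chi(x)}(x)\). Its only hole is \(e\).
\end{proof}

\subsection{A finiteness lemma}
For \(C\ge1\), let \(\cP(C)\) be the set of pairs of smooth maps
\(f:B\to\C^n\) and \(F:B\to\GL^+(m,\R)\) such that
\[
 F=df\quad\text{outside }\tfrac12B,\qquad
 \|f\|_{C^1},\ \|F\|_{C^1},\ \|F^{-1}\|_{C^0}\le C.
\]
Outside \(\frac12B\), the map \(f\) is a local diffeomorphism and
\(J_F=f^*\Jst\) is integrable.

\begin{lemma}\label{lem:finite}
For each \(C\) there is a finite set of cells \(\cS(C)\) with the
following property. If \((f,F)\in\cP(C)\), then \(J_F\) is homotopic
relative to the boundary to a structure of norm at most \(4C^2\) which is
integrable modulo \(\cS(C)\), with the single hole \(x\mapsto\frac35x\).
\end{lemma}

\begin{proof}
Fix a smooth function \(\chi:B\to[0,1]\) equal to one on \(\frac23B\) and
to zero outside \(\frac34B\). Choose \(\gamma>0\) with
\((1+\|d\chi\|_{C^0})\gamma\le1/(2C)\). By the Arzel\`a--Ascoli theorem,
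\(\cP(C)\) is totally bounded in the uniform norm. Choose finitely many
pairs \((f_a,F_a)\in\cP(C)\) such that every \((f,F)\in\cP(C)\) satisfies
\(|f-f_a|\le\gamma\) and \(|F-F_a|\le\gamma\) for some \(a\).

Given \((f,F)\) and such an \(a\), define for \(0\le\tau\le1\)
\[
 \begin{aligned}
 f^\tau&=f+\tau\chi\,(f_a-f),\\
 F^\tau&=F+\tau\bigl(\chi\,(F_a-F)+(f_a-f)\otimes d\chi\bigr).
 \end{aligned}
\]
Then \(|F^\tau-F|\le1/(2C)\). Hence \(F^\tau\) is invertible, and both it
and its inverse have norm at most \(2C\). Moreover, \(F^\tau=F\) near
\(\partial B\), \(F^\tau=df^\tau\) outside \(\frac12B\), and \(F^1=F_a\)
on \(\frac23B\). Thus \(J_{F^\tau}\) is the required homotopy, with
\(\cS(C)\) the set of cells \(x\mapsto J_{F_a(3x/5)}\).
\end{proof}

\section{Reproduction of a cell}\label{sec:reproduction}

This section places a copy of an arbitrary cell strictly inside itself.
The number of additional holes depends on the cell, but their types do
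not.

\begin{proposition}\label{prop:reproduce}
There is a finite set of cells \(\cS\), depending only on \(n\), with the
following property. Every cell \(I\) is homotopic on \(B\), relative to
the boundary, to a structure \(I^\sharp\) which is integrable modulo
\(\cS\cup\{I\}\) and has at least two holes.
\end{proposition}

\begin{proof}
Let \(\Sigma=\partial B\), and choose an \(I\)-Hermitian metric near
\(\Sigma\). The normal exponential map identifies a neighbourhood of
\(\Sigma\) on which \(I\) is integrable with \(\Sigma\times(-a,a)\). We
write its points as \((y,t)\), with \(t>0\) inside \(B\). The construction
involves a parameter \(0<\epsilon<a\), which is taken small depending on
\(I\) and the metric. A constant is called \emph{universal} if it depends
only on \(n\).

\smallskip
\noindent\emph{Step 1. A partition of unity at scale \(\epsilon\).}
Let \(\{y_i\}\) be a maximal \(\epsilon\)-separated subset of \(\Sigma\).
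The balls of radius \(\epsilon/2\) about these points are disjoint.
Comparing volumes, we see that for small \(\epsilon\) every closed ball
of radius \(20\epsilon\) contains at most
\[
 q=2\cdot41^{m-1}
\]
of the points. We can therefore assign colours \(c(i)\in\{1,\dots,q\}\),
one point at a time, so that distinct points of the same colour are more
than \(20\epsilon\) apart.

Fix a smooth function \(\psi:[0,\infty)\to[0,1]\) equal to one on
\([0,1]\) and to zero on \([4,\infty)\). Set
\[
 \psi_i=\psi\bigl(\epsilon^{-2}\dist(\cdot,y_i)^2\bigr),\qquad
 \Phi_c=\frac{\sum_{c(i)=c}\psi_i}{\sum_i\psi_i}.
\]
The denominator is at least one by maximality, and \(\sum_c\Phi_c=1\).

Identify \(T_{y_i}\Sigma\) isometrically with \(\R^{m-1}\), and consider
the chart \(v\mapsto\exp_{y_i}(8\epsilon v)\), \(|v|\le1\), of
\(\Sigma\). At most \(q\) of the functions \(\psi_j\) are nonzero in this
chart. For each of them, \(\epsilon^{-2}\dist(\cdot,y_j)^2\) differs in
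\(C^2\) by \(o(1)\) from a function \(|8v-v_j|^2\) with \(|v_j|\le10\),
uniformly in \(i,j\) as \(\epsilon\to0\). For small \(\epsilon\), all the
\(\Phi_c\) thus have a universal \(C^2\) bound in all these charts.

\smallskip
\noindent\emph{Step 2. A collar that returns to its starting point.}
Fix a smooth function \(\beta:\R\to[0,1]\) equal to zero on
\((-\infty,-\frac14]\) and to one on \([\frac14,\infty)\). Put
\(T=3q+3\). On \(\Sigma\times[0,2T]\), define
\begin{equation}\label{eq:h}
 h(y,s)=\frac sT-\sum_{c=1}^q\beta(s-3c)\Phi_c(y),\qquad
 \theta(y,s)=\sum_{c=1}^q\beta'(s-3c)\Phi_c(y).
\end{equation}
Then \(|h|\le1\), \(\partial_sh+\theta=1/T\), and
\begin{equation}\label{eq:ends}
 h=\frac sT\quad(s\le2),\qquad h=\frac{s-T}{T}\quad(s\ge T-2).
\end{equation}
Choose a diffeomorphism \(\kappa:[0,2T]\to[0,1]\) equal to \(s/T\) near
\(0\) and to \((s-T)/T\) near \(2T\). For \(0\le\tau\le1\), set
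\[
 \begin{aligned}
 u_\tau(y,s)&=\bigl(y,\ \epsilon(1-\tau)\kappa(s)
                     +\epsilon\tau h(y,s)\bigr),\\
 U_\tau&=du_\tau+\epsilon\tau\theta\,\partial_t\otimes ds.
 \end{aligned}
\]
The bundle map \(U_\tau\) covers
\(u_\tau:\Sigma\times[0,2T]\to\Sigma\times(-a,a)\). It induces the
identity on \(T\Sigma\) modulo the last coordinate, and
\[
 U_\tau(\partial_s)
 =\epsilon\bigl((1-\tau)\kappa'+\tau/T\bigr)\partial_t.
\]
It is therefore a fibrewise isomorphism, and
\[
 I_\tau=U_\tau^{-1}\,(I\circ u_\tau)\,U_\tau
\]
is an almost complex structure on \(\Sigma\times[0,2T]\).

We identify this cylinder with the collar
\(\Sigma\times[0,\epsilon]\subset B\) by \(u_0\). Then \(I_0=I\). Near
both ends we have \(u_\tau=u_0\) and \(\theta=0\). Hence \(I_\tau\),
extended by \(I\), is a homotopy on \(B\) relative to the boundary.

Off the support of \(\theta\), the map \(u_1\) is a local diffeomorphism
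and \(I_1=u_1^*I\). Thus \(I_1\) is integrable on that part of the
cylinder. Let \(B'\subset\Int B\) be the closed ball bounded by
\(\Sigma\times\{s=T\}\). By \eqref{eq:ends}, the restriction of \(u_1\)
to \(T\le s\le2T\) extends by the identity to a diffeomorphism
\(B'\to B\) carrying \(I_1\) to \(I\). Its inverse is a hole of type
\(I\).

\smallskip
\noindent\emph{Step 3. Universal bounds for the other holes.}
For \((v,\sigma)\in B\subset\R^{m-1}\times\R\), define
\[
 \iota_i(v,\sigma)=\bigl(\exp_{y_i}(8\epsilon v),\ 3c(i)+\sigma\bigr)
 \in\Sigma\times[2,T-2].
\]
We choose the isometry \(T_{y_i}\Sigma\cong\R^{m-1}\) so that \(\iota_i\)
preserves orientation. These embeddings have disjoint images: different
colours give disjoint ranges of \(s\), and equal colours give disjoint
balls in \(\Sigma\). The support of \(\theta\) lies in the union of the
sets \(\iota_i\{|v|\le\frac14,\ |\sigma|\le\frac14\}\), hence in the
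union of the balls \(\iota_i(\frac12B)\).

Choose \(I\)-holomorphic coordinates \(z_i\) centred at \((y_i,0)\), with
unitary differential there. They can be obtained from a fixed finite
atlas by affine changes of coordinates. They are then defined on balls of
a fixed radius, and have \(C^2\) bounds independent of \(i\) and
\(\epsilon\). Consequently the maps
\[
 Z_i(v,t)=\epsilon^{-1}z_i\bigl(\exp_{y_i}(\epsilon v),\epsilon t\bigr),
 \qquad |v|\le8,\quad|t|\le1,
\]
differ from linear isometries by \(O(\epsilon)\) in \(C^2\), uniformly in
\(i\). Put
\[
 f_i=\epsilon^{-1}z_i\circ u_1\circ\iota_i,\qquad
 F_i=\epsilon^{-1}dz_i\circ U_1\circ d\iota_i.
\]
Then \(\iota_i^*I_1=J_{F_i}\), and \(F_i=df_i\) outside \(\frac12B\).
Writing \(h_i=h\circ\iota_i\), we have
\[
 f_i=Z_i(8v,h_i),\qquad
 F_i=dZ_i\big|_{(8v,h_i)}
 \begin{pmatrix}8\Id&0\\ \partial_vh_i&1/T\end{pmatrix}.
\]
The number \(T\) is universal. By \eqref{eq:h} and Step~1, the functions
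\(h_i\) have a universal \(C^2\) bound. It follows that, once
\(\epsilon\) is small enough, all the pairs \((f_i,F_i)\) lie in
\(\cP(C_n)\) for a universal constant \(C_n\).

Set \(\cS=\cS(C_n)\). Applying Lemma~\ref{lem:finite} in each ball
\(\iota_i(B)\) turns \(I_1\) into the required structure \(I^\sharp\).
\end{proof}

\section{The self-similar iteration}\label{sec:iteration}

We now iterate Proposition~\ref{prop:reproduce}. The holes of
\(I^\sharp\) can be made as small as we wish without changing their
number, and this controls the dimension of the limit set.

\begin{proposition}\label{prop:iterate}
Let \(\cH\) be a finite set of cells and \(0<\delta<1\). There is a
constant \(A\) such that every \(I\in\cH\) is the first term of a
sequence \(I^{(k)}\), \(k\ge0\), of smooth almost complex structures on
\(B\) with the following properties.
\begin{enumerate}
\item \(I^{(k)}\) is homotopic to \(I\) relative to the boundary, and
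\(|I^{(k)}|\le A\).
\item For \(k\ge1\), \(I^{(k)}\) is integrable modulo \(\cH\cup\cS\).
Its holes are homotheties, and the union \(K_k\) of their images has
volume tending to zero.
\item \(K=\bigcap_kK_k\) is a Cantor set of Hausdorff dimension at most
\(\delta\). Off \(K\), the sequence converges pointwise to a smooth
integrable structure \(I^\infty\), which equals \(I\) near
\(\partial B\). For every \(j\), the function
\(\dist(\cdot,K)^j|\nabla^jI^\infty|\) is bounded.
\item \(I^{(k)}-I\), extended by zero, converges to \(I^\infty-I\) in
\(H^{s,p}(\R^m)\) whenever \(s\ge0\), \(1<p<\infty\) and
\(sp<m-\delta\).
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\emph{Step 1. The substitution rule.}
We may assume that \(\cS\subset\cH\). Fix \(I^\sharp\) for each
\(I\in\cH\), and let \(N\) be the largest number of holes that occurs.
Choose distinct points \(x_1,\dots,x_N\in\Int B\). Then choose
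\(0<\lambda<1\) so small that the balls \(x_i+\lambda B\) are disjoint and
contained in \(\Int B\), and that
\begin{equation}\label{eq:lambda}
 N\lambda^\delta\le1.
\end{equation}
The holes of \(I^\sharp\) are disjoint orientation-preserving embeddings
of \(B\). By the disc theorem \cite[Chapter~8, Section~3]{HirschDT}, an
isotopy with compact support in \(\Int B\) carries the \(i\)th hole to
\(x\mapsto x_i+\lambda x\) for every \(i\). We replace \(I^\sharp\) by
its image under this isotopy. Since \(\cH\) is finite, there are
constants \(A_j\) with
\begin{equation}\label{eq:Aj}
 |\nabla^jI|\le A_j,\qquad|\nabla^jI^\sharp|\le A_j
 \qquad\text{on \(B\), for all }I\in\cH.
\end{equation}

Set \(I^{(0)}=I\), \(K_0=B\) and \(I^{(1)}=I^\sharp\). Obtain
\(I^{(k+1)}\) from \(I^{(k)}\) by substituting \(H^\sharp\) into every
hole of type \(H\). Then \(K_k\) is a disjoint union of at most \(N^k\)
closed balls of radius \(\lambda^k\). Each contains at least two balls of
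\(K_{k+1}\) in its interior. Hence \(K\) is a Cantor set. By
\eqref{eq:lambda}, its \(\delta\)-dimensional Hausdorff measure is
finite, and
\begin{equation}\label{eq:vol}
 \operatorname{vol}K_k\le\lambda^{(m-\delta)k}\operatorname{vol}B.
\end{equation}

\smallskip
\noindent\emph{Step 2. Pointwise estimates.}
On each ball of \(K_k\), the structures \(I^{(k)}\) and \(I^{(k+1)}\) are
the images of some \(H\) and \(H^\sharp\) under a homothety of ratio
\(\lambda^k\). Thus \eqref{eq:Aj} gives
\begin{equation}\label{eq:scale}
 |\nabla^jI^{(k)}|,\ |\nabla^jI^{(k+1)}|\le A_j\lambda^{-jk}
 \qquad\text{on }K_k.
\end{equation}
Outside \(K_k\), all later terms agree with \(I^{(k)}\). This proves (1)
with \(A=A_0\), and (2). It also shows that the limit \(I^\infty\) exists
and is smooth and integrable off \(K\). At a point of
\(K_k\setminus K_{k+1}\), we have \(I^\infty=I^{(k+1)}\) nearby, and the
distance to \(K\) is at most \(2\lambda^k\). So (3) follows from
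\eqref{eq:scale}.

\smallskip
\noindent\emph{Step 3. Sobolev estimates.}
The difference \(D_k=I^{(k+1)}-I^{(k)}\) is smooth and has compact
support in \(\Int K_k\). By \eqref{eq:vol} and \eqref{eq:scale},
\[
 \|D_k\|_{H^{s,p}}\le C_{s,p}\,\lambda^{k((m-\delta)/p-s)}
\]
for every integer \(s\ge0\), with \(C_{s,p}\) independent of \(k\).
Interpolation gives the same estimate for real \(s\ge0\). If
\(sp<m-\delta\), the series \(\sum_kD_k\) therefore converges in
\(H^{s,p}\). Since \(K\) has measure zero, its sum is \(I^\infty-I\).
\end{proof}

\section{Thin layers between constant structures}\label{sec:layers}

Lemma~\ref{lem:one} and Proposition~\ref{prop:iterate} already give a
weak complex structure on \(M\). To bring it close to \(J_0\), we must
change it on most of a coordinate ball without losing the uniform bound.
We add to the coordinate map a periodic term of exponentially growing
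amplitude, change the linear part once the periodic term dominates it,
and then let the amplitude decay.

\subsection{A periodic family}
Let \(\Lambda=4\Z^m\), so that the balls \(B+\ell\), \(\ell\in\Lambda\),
are disjoint. We use Phillips' theorem \cite[Theorem~A]{Phillips}: if
\(V\) is an open manifold, the differential is a weak homotopy
equivalence from the space of submersions \(V\to V'\) to the space of
fibrewise surjective bundle maps \(TV\to TV'\).

\begin{lemma}\label{lem:periodic}
There are \(\Lambda\)-periodic maps \(w_\mu:\R^m\to\R^m\) and
\(W_\mu:\R^m\to\GL^+(m,\R)\), smooth in \((x,\mu)\in\R^m\times[0,1]\),
such that \(w_1=0\), \(W_1=\Id\), and
\[
 W_\mu=\mu\Id+dw_\mu\qquad\text{outside }\tfrac12B+\Lambda.
\]
\end{lemma}

\begin{proof}
Let \(X=\R^m/\Lambda\), with its standard framing, and let
\(V=X\setminus\frac14B\). By Phillips' theorem, there is a local
diffeomorphism \(w:X\setminus\{0\}\to\R^m\) whose differential is
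homotopic to \(\Id\) through invertible matrices. By compactness, there
is \(\mu_0\in(0,1)\) such that \(\mu\Id+dw\) is invertible on \(V\) for
\(0\le\mu\le\mu_0\).

The map \(V\to X\), \(x\mapsto x+w(x)/\mu_0\), is then a local
diffeomorphism. It is homotopic to the inclusion, and its differential is
homotopic to \(\Id\) through invertible matrices. By Phillips' theorem
again, it is joined to the inclusion by a path of local diffeomorphisms.
Write this path as \(x\mapsto x+v_\mu(x)\), \(\mu_0\le\mu\le1\), where
\(v_\mu:V\to\R^m\) and \(v_1=0\). The difference \(v_{\mu_0}-w/\mu_0\) is
a constant in \(\Lambda\), which we remove by a path of translations.

Put \(w_\mu=w\) for \(\mu\le\mu_0\) and \(w_\mu=\mu v_\mu\) for
\(\mu\ge\mu_0\). Then \(\mu\Id+dw_\mu\) is invertible on \(V\). After
smoothing the family and cutting it off inside \(\frac13B\), we obtain a
smooth family on \(X\) with \(w_1=0\), for which \(\mu\Id+dw_\mu\) is
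invertible outside \(\frac13B\). Let \(\chi:X\to[0,1]\) be smooth, zero
on \(\frac13B\) and one outside \(\frac12B\). Define
\[
 W_\mu(x)=\bigl(\nu\Id+dw_\nu(x)\bigr)\big|_{\nu=1-\chi(x)(1-\mu)}.
\]
This matrix is invertible everywhere and equals \(\Id\) for \(\mu=1\), so
its determinant is positive.
\end{proof}

\subsection{The transition layer}

\begin{proposition}\label{prop:layer}
Let \(\cL\subset\GL^+(m,\R)\) be compact. There are a finite set of cells
\(\cH_\cL\) and a constant \(A_\cL\) with the following property. For
every \(L\in\cL\) and every \(0<\rho<1\), the structure \(\Jst\) on \(B\)
is homotopic relative to the boundary to a structure \(J'\) such that:
\begin{enumerate}
\item \(|J'|\le A_\cL\), and \(J'=J_L\) on \(\rho B\);
\item \(J'\) is integrable modulo \(\cH_\cL\), and its holes are
homotheties with images disjoint from \(\rho B\).
\end{enumerate}
\end{proposition}

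\begin{proof}
We work on the ball \(RB\) for a large number \(R\), and rescale at the
end. In this proof, ``bounded'' means bounded independently of \(R\) and
of \(L\in\cL\). Write \(L=e^Pe^S\), with \(P\) skew-symmetric,
\(|P|\le\pi\), and \(S\) symmetric. The path
\(L_\sigma=e^{\sigma P}e^{\sigma S}\), \(0\le\sigma\le1\), joins \(\Id\)
to \(L\). It is bounded, as are its inverse and its first two
derivatives.

\smallskip
\noindent\emph{Step 1. The cut-off functions.}
Let \(\gamma\in(0,1)\) be a small constant, fixed in Step~2. There is
\(b=b(\gamma)\) such that, for all large \(R\), we can choose smooth
radial functions \(\mu:RB\to[1/R,1]\) and \(\sigma:RB\to[0,1]\) with the
following properties:
\begin{itemize}
\item \((\mu,\sigma)=(1,0)\) for \(|x|\ge R-3\), and
\((\mu,\sigma)=(1,1)\) for \(|x|\le R-b\log R\);
\item \(\mu=1/R\) near the support of \(d\sigma\);
\item the first derivatives of \(\log\mu\) and \(\sigma\) have norm at
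most \(\gamma\), and their second derivatives have norm at most one.
\end{itemize}
Indeed, moving inwards, we let \(\log\mu\) fall from \(0\) to
\(-\log R\), then let \(\sigma\) rise from \(0\) to \(1\), and then let
\(\log\mu\) return to \(0\).

\smallskip
\noindent\emph{Step 2. The almost complex structure.}
With \(\mu=\mu(x)\) and \(\sigma=\sigma(x)\), define
\[
 f(x)=L_\sigma\bigl(x+\mu^{-1}w_\mu(x)\bigr).
\]
Let \(dw_\mu\) denote the derivative at fixed \(\mu\). Differentiation
gives
\begin{equation}\label{eq:df}
 \mu\,df=L_\sigma(\mu\Id+dw_\mu)+E,
\end{equation}
where
\[
 E=L_\sigma(\mu\,\partial_\mu w_\mu-w_\mu)\otimes d\log\mu
   +(\partial_\sigma L_\sigma)(\mu x+w_\mu)\otimes d\sigma.
\]
Near the support of \(d\sigma\) we have \(\mu x=x/R\), which is bounded
in \(C^1\) on \(RB\). Hence \(E\) is bounded in \(C^1\), and
\(|E|\le C'\gamma\) with \(C'\) independent of \(\gamma\), \(R\) and
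\(L\). Fix \(\gamma\) so small that
\(|E|\,|(L_\sigma W_\mu)^{-1}|\le\frac12\), and put
\[
 F=\mu^{-1}(L_\sigma W_\mu+E).
\]
Then \(F\) takes values in \(\GL^+(m,\R)\), the map \(\mu F\) is bounded
in \(C^1\), and \((\mu F)^{-1}\) is bounded. In particular, \(J_F\) is
bounded.

We have \(F=\Id\) for \(|x|\ge R-3\), and \(F=L\) for
\(|x|\le R-b\log R\). By \eqref{eq:df} and Lemma~\ref{lem:periodic},
\(F=df\) outside \(\frac12B+\Lambda\), so \(J_F\) is integrable there.
To deform \(J_F=J_{\mu F}\) to \(\Jst\) relative to the boundary, first
scale \(E\) to zero, and then use the matrices
\(L_{\tau\sigma}W_{1-\tau(1-\mu)}\) as \(\tau\) decreases from \(1\) to
\(0\).

\smallskip
\noindent\emph{Step 3. The holes.}
It remains to treat the balls \(B+\ell\), \(\ell\in\Lambda\), that meet
the shell \(R-b\log R\le|x|\le R-3\). They lie in \(\Int(RB)\), and they
avoid \(\rho RB\) when \(R\) is large. On such a ball,
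\(\mu(\ell)/\mu\) and its reciprocal are bounded in \(C^1\). Hence the
pair
\[
 x\longmapsto
 \bigl(\mu(\ell)(f(x+\ell)-f(\ell)),\ \mu(\ell)F(x+\ell)\bigr)
\]
belongs to \(\cP(C_\cL)\), where \(C_\cL\) is independent of \(R\), \(L\)
and \(\ell\). The scalar \(\mu(\ell)\) does not affect \(J_F\). Apply
Lemma~\ref{lem:finite} in each of these balls, put
\(\cH_\cL=\cS(C_\cL)\), and rescale by \(1/R\).
\end{proof}

\section{The global construction}\label{sec:global}

We combine the preceding results on the closed manifold \(M\), with its
fixed metric \(g\). The iteration is used twice: first to make the holes
small in volume, and then to shrink them to the Cantor set. Call an
embedding \(e:B\to M\) \emph{\(Q\)-quasiconformal} if
\(|de|\,|(de)^{-1}|\le Q\) everywhere. In that case
\(\sup|e_*I|\le Q\sup|I|\), and the composition of \(e\) with a homothety
is again \(Q\)-quasiconformal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
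\noindent\emph{Step 1. Holes of small volume.}
Start from the structure given by Lemma~\ref{lem:one}, and substitute
into its hole the \(k\)th term of the sequence in
Proposition~\ref{prop:iterate}. For large \(k\), we obtain a structure
\(J'\), homotopic to \(J_0\), with \(|J'|\le C_1\). It is integrable
modulo a finite set \(\cH_1\), and its holes are \(Q_1\)-quasiconformal
and have total volume less than \(\eta/3\). The data \(C_1\), \(\cH_1\)
and \(Q_1\) do not depend on \(k\), and hence do not depend on \(\eta\).

\smallskip
\noindent\emph{Step 2. Approximation of \(J_0\).}
Let \(\Omega\) be the complement of the holes. At each \(x\in\Omega\),
choose a \(J'\)-holomorphic chart centred at \(x\) whose differential at
\(x\) is an isometry for the metric \(g+g(J'\cdot,J'\cdot)\). Small round
balls in this chart give holomorphic embeddings
\(\varphi:(B,\Jst)\to(\Omega,J')\) with \(\varphi(0)=x\). They are
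\(Q_2\)-quasiconformal, with \(Q_2=2(1+C_1^2)^{1/2}\).

The value of \(\varphi^*J_0\) at the origin is a positively oriented
linear complex structure of norm at most \(Q_2\sup|J_0|\). It therefore
equals \(J_L\) for some \(L\) in a compact set \(\cL\) that does not
depend on \(x\) or \(\eta\). If the ball is small enough, then
\(|\varphi_*J_L-J_0|<\eta\) on \(\varphi(B)\).

These balls have uniformly bounded eccentricity. By Vitali's covering
theorem, finitely many disjoint ones cover \(\Omega\) up to a set of
volume less than \(\eta/3\). Substitute into each of them the structure
of Proposition~\ref{prop:layer}, with \(\rho\) so close to one that the
shells \(\varphi(B\setminus\rho B)\) have total volume less than
\(\eta/3\).

The resulting structure \(J''\) is homotopic to \(J_0\) and integrable
modulo \(\cH_2=\cH_1\cup\cH_\cL\). Its norm is at most
\(\max\{C_1,Q_2A_\cL\}\), and its holes are \(Q\)-quasiconformal with
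\(Q=\max\{Q_1,Q_2\}\). The union of the balls \(\varphi(\rho B)\) is
disjoint from the holes, and its complement has volume less than
\(\eta\). On this union, \(|J''-J_0|<\eta\).

\smallskip
\noindent\emph{Step 3. Passage to the limit.}
Let \(A\) be the constant of Proposition~\ref{prop:iterate} for
\(\cH_2\) and \(\delta\). Define \(J^{(k)}\) and \(J\) by substituting
\(I^{(k)}\) and \(I^\infty\), respectively, into every hole of \(J''\) of
type \(I\). All these structures have norm at most
\[
 C=\max\{C_1,\ Q_2A_\cL,\ QA\},
\]
which is independent of \(\eta\). The singular set \(K\) is a finite
disjoint union of Cantor sets of dimension at most \(\delta\), and hence
is such a set itself. Assertions (1) and (2) follow from
Proposition~\ref{prop:iterate}, and (3) follows from Step~2.

Finally, (2) with \(s=1\) and \(p=2\) gives \(J\in W^{1,2}\). Thus
\eqref{eq:N} defines an \(L^1\) tensor. It vanishes off the null set
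\(K\), so \(J\) is a weak complex structure.
\end{proof}

\section{The exponent and the singular set}\label{sec:sharp}

It remains to prove the statements about the limits of
Theorem~\ref{thm:main}. They use the Newlander--Nirenberg theorem for
rough structures and the theory of compact complex surfaces.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\noindent\emph{Supercritical exponents.}
If \(p>2n\), a tensor of class \(W^{1,p}\) is H\"older continuous. By
Hill--Taylor \cite{HT}, an almost complex structure of this class with
\(N_J=0\) has local holomorphic coordinates of class \(C^1\). The
transition maps are \(C^1\) solutions of the Cauchy--Riemann equations,
and hence are holomorphic. Thus \(M\) is \(C^1\)-diffeomorphic, and
therefore diffeomorphic, to a complex manifold.

\smallskip
\noindent\emph{Isolated self-similar singularities.}
Near a puncture, the invariance extends the complex structure to
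\(\R^4\setminus\{0\}\). The quotient by the homothety is a complex
surface diffeomorphic to \(S^1\times S^3\). By Kodaira \cite{Kodaira},
its universal cover is biholomorphic to \(\C^2\setminus\{0\}\). The
puncture corresponds to one of the two ends of this cover. We fill it by
the origin or by the line at infinity accordingly, and obtain a compact
complex surface \(S\). If no line is added, then \(S\) is homeomorphic to
\(M\).

Suppose that \(r\ge1\) lines are added. A compact surface containing a
smooth rational curve of positive self-intersection is rational
\cite[Proposition~V.4.3]{BHPV}. Hence
\[
 b_1(M)=b_1(S)=0,\qquad b^+(M)+r=b^+(S)=1,
\]
and so \(b^+(M)=0\). This is impossible, because \(1-b_1+b^+\) is even
for a closed almost complex four-manifold.

\smallskip
\noindent\emph{The example.}
The manifold \(\#^3\mathbb{CP}^2\) has Euler characteristic \(5\) and
signature \(3\). The characteristic class \((3,3,1)\) has square
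\(19=2\cdot5+3\cdot3\), so the manifold is almost complex by Wu's
criterion. The opposite orientation is excluded by the parity condition
above. A complex surface homeomorphic to it would therefore have
\(c_1^2=19\) and \(c_2=5\). Since \(c_1^2>9\), it would be of general
type, contrary to the Bogomolov--Miyaoka--Yau inequality
\(c_1^2\le3c_2\); see \cite{BHPV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If \(p<2n\), apply Theorem~\ref{thm:main} with
\(\delta<\min\{1,2n-p\}\). The structures \(J^{(k)}\) are uniformly
bounded, and converge to \(J\) almost everywhere and in \(W^{1,p}\).
By \eqref{eq:N} and dominated convergence, their Nijenhuis tensors
converge in \(L^p\) to \(N_J=0\).

If \(p>2n\), a sequence as in the statement has a subsequence that
converges uniformly and weakly in \(W^{1,p}\). Formula \eqref{eq:N}
passes to this limit, which is therefore a weak complex structure of
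class \(W^{1,p}\). By Proposition~\ref{prop:sharp}, \(M\) admits a
complex structure. For the converse, take a constant sequence.
\end{proof}

\end{document}
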